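# Flavor stability analysis of dense supernova neutrinos without angular lepton-number crossings: a nonlinear speed limit and exact large-density growth rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirizzi and Serpico found numerically that flavor-dependent angular distributions can enhance the self-induced flavor instability of supernova (SN) neutrinos. In their models the energy-integrated lepton number has the same sign in every direction, so the instability is slow. This regime has since been described mainly by approximate dispersion relations and simulations. We prove three theorems about it, for general spectra and both mass hierarchies. First, if the lepton asymmetry is positive on every trajectory, flavor conversion obeys an explicit and sharp speed limit. The limit holds for the full nonlinear equations in inhomogeneous media and does not depend on the neutrino or matter density. Second, we determine the limit of the maximal growth rate at large interaction strength $\mu$. Third, if the lepton number touches zero along even one direction, the growth rate generically diverges as $(\mu/\ln\mu)^{1/2}$, with a coefficient that we compute exactly.

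## I. INTRODUCTION

Near the core of a SN, neutrinos are so dense that their mutual forward scattering controls the flavor evolution [1–4]. The resulting conversions start from instabilities, which can be located by linearizing the equations of motion [5]. Sawyer argued that they speed up when the flavors have different angular distributions [6]. Mirizzi and Serpico [7,8] examined this effect numerically for several SN emission models. They found larger growth rates and an earlier onset when the angular spectra of $\nu_e$ and $\nu_x$ cross.

Later work is phrased in terms of the lepton-number spectrum $g(\omega,\mathbf v)$, a function of vacuum frequency and direction, and its integral $G(\mathbf v)=\int d\omega\,g$ [9]. Morinaga showed that massless neutrinos are unstable if and only if $G$ takes both signs [10]. Such *fast* modes grow at a rate proportional to the interaction strength $\mu$. Dasgupta showed that any instability requires a sign change of $g$ [11], which also follows from lepton-number conservation [12,13]. The models of Ref. [8] lie between these theorems, because $g$ changes sign and $G$ does not. The first instabilities to appear in SN simulations are of this *slow* type [14].

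For slow modes, Dasgupta and Mukherjee gave general conditions that involve the unknown mode frequency [15]. The most explicit theory is due to Fiorillo and Raffelt [16–19]. By approximating the dispersion relation near the light cone, they found growth rates of order $\omega/\epsilon$, where $\epsilon$ is the lepton asymmetry. They also constructed a crossed spectrum with no apparent instability and suggested that an odd number of crossings always gives one. They present this as a physical argument rather than a mathematical derivation, and it leaves out "gapless" modes [18]. Gradients have been treated by ray tracing of linear waves [20].

In this work we address three questions left open by these studies.

1. *How fast can conversions develop beyond the linear, homogeneous approximation?* Theorem 1 gives a sharp bound for the nonlinear equations with arbitrary matter profiles.
2. *What is the growth rate at large density when all modes are counted?* Theorem 2 gives its limit. It proves the odd-crossing conjecture at large density and shows that the light-cone criterion is sufficient but not necessary.
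3. *What replaces $\omega/\epsilon$ when the asymmetry vanishes along some direction?* A continuously evolving distribution must pass through this state to develop an angular crossing. Theorem 3 gives a new scaling law there.

The paper is organized as follows. Section II sets up the equations. Section III classifies the spectra and proves the theorems. Section IV summarizes the results and their limits.

## II. SETUP OF THE STABILITY ANALYSIS

### A. Equations of motion

We consider two flavors in the collisionless mean-field approximation. The vacuum frequency $\omega=\pm|\Delta m^2|/2E$ is positive for neutrinos and negative for antineutrinos in inverted hierarchy (IH). The signs are reversed in normal hierarchy (NH).

The spectrum $g$ is $f_{\nu_e}-f_{\nu_x}$ for neutrinos and $f_{\bar\nu_x}-f_{\bar\nu_e}$ for antineutrinos. It is taken per unit $\omega$ and per $d\mathbf v=d\cos\theta\,d\phi/2\pi$, in units of a reference density $n_0$, and $\mu=\sqrt2G_Fn_0$. We write the traceless part of the density matrix as $g\,\vec P\cdot\vec\sigma/2$ with $|\vec P|=1$, so that $\vec P=\vec e_3$ before any conversion. Then $g$ is constant along each straight trajectory, or *ray*, and [2]

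$$
(\partial_t+\mathbf v\cdot\nabla)\vec P=(\omega\vec B+\lambda\vec e_3+\vec H_{\mathbf v})\times\vec P,\qquad
\vec H_{\mathbf v}=\mu\int d\mathbf v'd\omega'\,(1-\mathbf v\cdot\mathbf v')\,g'\vec P' . \tag{1}
$$

Here $\vec B=(\sin2\Theta,0,\cos2\Theta)$ contains the mixing angle. The matter potential $\lambda$ may depend arbitrarily on time, position and direction.

For stationary emission from a sphere of radius $R$, rays are labeled by $u=\sin^2\theta_R$, where $\theta_R$ is the emission angle. Their radial velocity is $v_u=(1-uR^2/r^2)^{1/2}$. With $g(\omega,u)$ now denoting the flux spectrum, one has [5,8]

$$
\partial_r\vec P=\Big(\frac{\omega\vec B+\lambda\vec e_3}{v_u}+\vec H_u\Big)\times\vec P,\qquad
\vec H_u\propto\frac1{r^2}\int du'd\omega'\,\frac{1-v_uv_{u'}}{v_uv_{u'}}\,g'\vec P' . \tag{2}
$$

### B. Stability conditions

For normal modes we take a homogeneous background. As usual, we drop $\sin2\Theta$ and absorb $\cos2\Theta$ into $\omega$. We linearize in $P_1-iP_2$ and look for plane waves. The diagonal potentials only shift the frequency and wave vector by real constants, and we denote the shifted values by $\Omega=\gamma+i\kappa$ and $\mathbf k\in\mathbb R^3$.

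Let $v=(1,\mathbf v)^T$ and $\eta=\mathrm{diag}(1,-1,-1,-1)$. A mode with $\kappa>0$ has amplitude $\psi(\mathbf v)/(\Omega-\mathbf k\cdot\mathbf v-\omega)$, where $\psi=v^Ta$ and $a\in\mathbb C^4$ is a nonzero solution of [9]

$$
(\eta+\mu I)\,a=0, \tag{3}
$$

$$
I(\Omega,\mathbf k)=\int d\mathbf v\,vv^TF(\Omega-\mathbf k\cdot\mathbf v,\mathbf v),\qquad
F(z,\mathbf v)=\int\frac{g(\omega,\mathbf v)\,d\omega}{z-\omega}. \tag{4}
$$

We call $\Gamma(\mu)$ the supremum of $\kappa$ over all modes and all $\mathbf k$. Here and below, a supremum over an empty set of growth rates is zero.

The imaginary part of $F$ is the spectrum smoothed with a Lorentzian,

$$
g_\kappa(y,\mathbf v)=-\frac1\pi\,\mathrm{Im}F(y+i\kappa,\mathbf v)=\frac\kappa\pi\int\frac{g(\omega,\mathbf v)\,d\omega}{(y-\omega)^2+\kappa^2}. \tag{5}
$$

Multiplying Eq. (3) by $a^\dagger$ and taking the imaginary part gives the identity behind Dasgupta's theorem [11]:

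$$
a^\dagger Ma=0,\qquad M=\int d\mathbf v\,vv^Tg_\kappa(\gamma-\mathbf k\cdot\mathbf v,\mathbf v). \tag{6}
$$

We measure frequencies from the nearer light cone. Write $\mathbf k=k\mathbf n$, where $|\mathbf n|=1$ and $k$ has the same sign $s=\pm1$ as $\gamma$. We define

$$
z=\Omega-k,\quad \tau=1-\mathbf n\cdot\mathbf v,\quad Z=\Omega-\mathbf k\cdot\mathbf v=z+k\tau,\quad q=k/\mu,\quad n=(1,\mathbf n)^T. \tag{7}
$$

Then $\int d\mathbf v=\int_0^2d\tau\,\langle\cdot\rangle_\phi$, where the brackets denote the average over the azimuth around $\mathbf n$. For $k\neq0$ the dispersion relation is $\det(q\eta+kI)=0$.

All statements on normal modes use the following assumption.

**(R)** The map $\mathbf v\mapsto g(\cdot,\mathbf v)$ is Lipschitz in the norm $\int d\omega\,|g|(1+\omega^2)$.

This allows thermal and pinched spectra, as well as lines at fixed frequencies. Frequencies are measured in a fixed unit, such as km$^{-1}$. The letters $c,C$ denote positive constants independent of $\mu$ and of the mode.

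We obtain exact modes from limiting equations by Hurwitz's theorem. It states that if holomorphic functions converge locally uniformly to a function that is not identically zero, then every zero of the limit is a limit of their zeros.

## III. STABILITY ANALYSIS FOR DIFFERENT SPECTRA

### A. Classes of neutrino spectra

On each ray we split $g=g_+-g_-$ into its positive and negative parts and set

$$
N_\pm=\int d\omega\,g_\pm,\quad N=N_++N_-,\quad G=N_+-N_-,\quad m=\int d\omega\,\omega g. \tag{8}
$$

We assume $G\ge0$. The case $G\le0$ follows by replacing $g(\omega)$ with $-g(-\omega)$, which maps modes $(\Omega,\mathbf k)$ to $(-\Omega^*,-\mathbf k)$. We distinguish two cases.

- **Case $\mathcal P$ (positive):** $G\ge\epsilon N$ on every ray, for some $\epsilon>0$. Rays with $N=0$ play no role.
- **Case $\mathcal Z$ (zero):** $G$ vanishes along some populated direction, but not identically.

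All the models of Ref. [8] belong to case $\mathcal P$. There $\nu_e$ and $\bar\nu_e$ share a normalized angular distribution $U_e(u)$, while $\nu_x$ and $\bar\nu_x$ have equal fluxes and a distribution $U_x\le\frac53U_e$. Hence

$$
G=(N_{\nu_e}-N_{\bar\nu_e})U_e,\qquad N\le\big(N_{\nu_e}+N_{\bar\nu_e}+\tfrac{10}3N_{\nu_x}\big)U_e ,
$$

where $N_{\nu_\alpha}$ are the total number fluxes and $N_{\nu_e}>N_{\bar\nu_e}$. The crossings between $\nu_e$ and $\nu_x$ studied there cancel in $G$.

### B. Case $\mathcal P$

#### 1. Nonlinear evolution at arbitrary density

We define a rate that depends only on the shape of the spectrum on each ray:

$$
\bar\kappa=\sup_{\rm rays}\ \frac1G\left[\iint d\omega\,d\omega'\,g_+(\omega)\,g_-(\omega')\,(\omega-\omega')^2\right]^{1/2}. \tag{9}
$$

Let $p(t)$ be the conversion probability $(1-P_3)/2$, averaged over position, direction and frequency with weight $|g|$. Let $\omega_{\rm rms}^2$ be the same average of $\omega^2$.

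**Theorem 1.** *Consider a smooth solution of Eq. (1) in case $\mathcal P$, in a periodic box or in all of space, with finite total weight $\mathcal N=\int|g|$ and finite $\bar\kappa$ and $\omega_{\rm rms}$. For every $\mu$ and every matter profile,*

$$
\sqrt{p(t)}\le\frac2\epsilon\sqrt{p(0)}\;e^{\bar\kappa t}+\frac{\omega_{\rm rms}|\sin2\Theta|}{\epsilon}\,\frac{e^{\bar\kappa t}-1}{\bar\kappa}. \tag{10}
$$

*The same bound holds for Eq. (2), with averages over $(\omega,u)$ and with $t$ replaced by $\sqrt{r^2-R^2}$. For normal modes, $\Gamma(\mu)\le\bar\kappa$ for all $\mu$, and equality can occur.*

The proof combines two quantities that refraction cannot change. One is the total lepton number, as in Refs. [12,13]. The other is the angle between two polarization vectors on the same ray. A related separation of refractive and slow motion was used for a homogeneous collisional gas in Ref. [21].

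*Proof.* Put $\vec S=\vec P-\vec e_3$, so that $|\vec S|^2=2(1-P_3)$. On each ray define

$$
V=\int d\omega\,g\,|\vec S|^2+\frac2G\iint d\omega\,d\omega'\,g_+(\omega)\,g_-(\omega')\,|\vec S-\vec S'|^2 . \tag{11}
$$

*Positivity.* Let $\cosh\chi=N/G$ with $\chi\ge0$, so that $\sinh\chi=2\sqrt{N_+N_-}/G$ and $e^\chi\le2/\epsilon$. Let $\bar\omega_\pm$ and $\sigma_\pm^2$ be the mean and variance of $\omega$ under $g_\pm/N_\pm$. Set

$$
\vec x_\pm=\frac{\int d\omega\,g_\pm\vec S}{\sqrt{N_\pm}},\qquad
\vec y_\pm=\frac{\int d\omega\,g_\pm(\omega-\bar\omega_\pm)\vec S}{\sigma_\pm\sqrt{N_\pm}},
$$

with the value zero when a denominator vanishes. Bessel's inequality gives $|\vec x_\pm|^2+|\vec y_\pm|^2\le\int d\omega\,g_\pm|\vec S|^2$. Expanding the square in Eq. (11) gives

$$
V=\cosh\chi\int d\omega\,|g||\vec S|^2-2\sinh\chi\;\vec x_+\cdot\vec x_- . \tag{12}
$$

Thus $V$ is a positive quadratic form in $\vec S$, and

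$$
e^{-\chi}\int d\omega\,|g||\vec S|^2\le V\le e^{\chi}\int d\omega\,|g||\vec S|^2 . \tag{13}
$$

*Evolution.* The weights in Eq. (11) are constant along a ray, and the derivative of $\vec S$ along it is

$$
\dot{\vec S}=(\lambda\vec e_3+\vec H_{\mathbf v})\times\vec P+\omega\vec B\times\vec S+\omega\vec B\times\vec e_3 . \tag{14}
$$

We treat the three contributions to $\dot V$ in turn.

The first term rotates all the $\vec P$ of a ray together, so it leaves $|\vec S-\vec S'|$ unchanged. It contributes $-2\vec e_3\cdot(\vec H_{\mathbf v}\times\int d\omega\,g\vec P)$. The integral of this expression over $\mathbf v$ vanishes at each point of space, because the kernel in $\vec H_{\mathbf v}$ is symmetric and the cross product is antisymmetric. Thus $\mu$ and $\lambda$ drop out exactly.

The second term leaves $|\vec S|^2$ unchanged. It changes $|\vec S-\vec S'|^2$ at the rate $-2(\omega-\omega')\vec B\cdot(\vec S\times\vec S')$. Its contribution is therefore $-(4\sqrt{N_+N_-}/G)\,\vec B\cdot\vec K$, where

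$$
\vec K=(\bar\omega_+-\bar\omega_-)\,\vec x_+\times\vec x_-+\sigma_+\,\vec y_+\times\vec x_--\sigma_-\,\vec x_+\times\vec y_- . \tag{15}
$$

Define four vectors $\vec\xi_i$ by

$$
\vec x_+=\cosh\tfrac\chi2\,\vec\xi_1+\sinh\tfrac\chi2\,\vec\xi_2,\qquad
\vec x_-=\sinh\tfrac\chi2\,\vec\xi_1+\cosh\tfrac\chi2\,\vec\xi_2,\qquad
\vec\xi_{3,4}=\sqrt{\cosh\chi}\;\vec y_\pm .
$$

Equation (12) and Bessel's inequality give $\sum_i|\vec\xi_i|^2\le V$. Since $\vec x_+\times\vec x_-=\vec\xi_1\times\vec\xi_2$ and $\cosh^2\frac\chi2+\sinh^2\frac\chi2=\cosh\chi$, we have

$$
\vec K=\sum_{i<j}c_{ij}\,\vec\xi_i\times\vec\xi_j,\qquad
\sum_{i<j}c_{ij}^2=(\bar\omega_+-\bar\omega_-)^2+\sigma_+^2+\sigma_-^2\equiv W^2 .
$$

Let $\xi_i'$ and $\xi_i''$ be the two components of $\vec\xi_i$ orthogonal to $\vec B$. By Lagrange's identity,

$$
\sum_{i<j}\big[\vec B\cdot(\vec\xi_i\times\vec\xi_j)\big]^2=\sum_{i<j}(\xi_i'\xi_j''-\xi_j'\xi_i'')^2\le\sum_i\xi_i'^2\sum_j\xi_j''^2\le\frac{V^2}4 .
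$$

Hence $|\vec B\cdot\vec K|\le WV/2$. The double integral in Eq. (9) equals $N_+N_-W^2$, so the second term contributes at most $2\bar\kappa V$.

For the third term we apply the Cauchy–Schwarz inequality to the form $V$ and use Eq. (13). The contribution is at most $2|\sin2\Theta|\,(Ve^\chi\int d\omega\,|g|\omega^2)^{1/2}$.

*Integration.* Let $\mathcal V$ be the integral of $V$ over position and direction. The three estimates give

$$
\frac{d\mathcal V}{dt}\le2\bar\kappa\,\mathcal V+2\,\omega_{\rm rms}|\sin2\Theta|\sqrt{2\mathcal N\mathcal V/\epsilon}.
$$

By Eq. (13), $2\epsilon\mathcal Np\le\mathcal V\le8\mathcal Np/\epsilon$. Grönwall's inequality for $\sqrt{\mathcal V}$ now gives Eq. (10).

In Eq. (2) the kernel is again symmetric. The vacuum terms carry a factor $1/v_u\le(1-R^2/r^2)^{-1/2}$, and this upper bound integrates to $\sqrt{r^2-R^2}$.

In the linearized equation, refraction acts on the $\vec S$ of a ray by a common rotation about $\vec e_3$ and a common shift. It drops out for the same reasons as before. A normal mode has $V\propto e^{2\kappa t}$, so $\kappa\le\bar\kappa$.

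*Equality.* Take the isotropic flavor pendulum [4], $g=N_+\delta(\omega-\omega_0)-N_-\delta(\omega+\omega_0)$ with $\omega_0>0$. At $\mathbf k=0$ it has a mode with $1+2\mu F=0$, which gives $\kappa^2=2\mu N\omega_0-\omega_0^2-\mu^2G^2$. At $\mu=N\omega_0/G^2$ one finds $\kappa=2\omega_0\sqrt{N_+N_-}/G=\bar\kappa$. ∎

The bound remains valid if the evolution breaks spatial symmetries or generates angular crossings of its own. For neutrinos emitted in flavor eigenstates, a mean conversion probability $p$ can be reached only where

$$
\sqrt{r^2-R^2}\ \ge\ \frac1{\bar\kappa}\ln\left(1+\frac{\epsilon\bar\kappa\sqrt p}{\omega_{\rm rms}|\sin2\Theta|}\right). \tag{16}
$$

A crude estimate of the rate is $\bar\kappa^2\le\sup\,(N/G^2)\int d\omega\,|g|\omega^2$. The spectra of Ref. [8] have $\langle\omega^2\rangle=\frac83(\Delta m^2/2\langle E\rangle)^2$ for each species. Bounding $|g|$ by the sum over species gives $\bar\kappa<6\ \mathrm{km}^{-1}$ for their accretion models and $\bar\kappa<27\ \mathrm{km}^{-1}$ for their cooling models. These worst-case values exceed the rates reported there. They are still far below the interaction strength near the neutrinosphere, $\mu\sim10^5\ \mathrm{km}^{-1}$.

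#### 2. Growth rate at large density

We now take a homogeneous medium with $G>0$ in every direction. The two tails of the smoothed spectrum are

$$
T_s(x,\kappa,\mathbf n)=\int_0^\infty dy\,g_\kappa(x+sy,\mathbf n),\qquad s=\pm1 . \tag{17}
$$

We define two rates, neither of which depends on $\mu$:

- $\kappa_L$ is the supremum of the $\kappa>0$ for which $T_s(x,\kappa,\mathbf n)<0$ for some $s$, $x$ and $\mathbf n$.
- $\kappa_0$ is the supremum of $\mathrm{Im}\,\Omega>0$ over the solutions of $\det I(\Omega,\mathbf k)=0$ with real $\mathbf k$.

The equation $T_s=0$ is the approximate light-cone condition of Fiorillo and Raffelt [17,19]. The rate $\kappa_0$ describes the modes that they call gapless [17].

**Theorem 2.** *Assume (R) and $G>0$. Then*

$$
\lim_{\mu\to\infty}\Gamma(\mu)=\max(\kappa_L,\kappa_0)\le\bar\kappa . \tag{18}
$$

*Moreover, for each $\kappa>\kappa_L$ there is a $k_0$, independent of $\mu$, such that no mode with $|\mathbf k|>k_0$ has a growth rate of $\kappa$ or more.*

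*Proof.* Increasing $\kappa$ convolves $T_s$ with a Lorentzian, and $T_s\to G>0$ as $sx\to-\infty$. Therefore some tail is negative for each $0<\kappa<\kappa_L$, and all tails are strictly positive for each $\kappa>\kappa_L$.

*Step 1: every rate below $\kappa_L$ is approached.* We use the light-cone expansion of Refs. [17,19] and control its error. With the principal logarithm, define

$$
L_s(z)=\int d\omega\,g(\omega,\mathbf n)\log[s(z-\omega)],\qquad
\mathrm{Im}\,L_s(x+i\kappa)=s\pi\,T_s(x,\kappa,\mathbf n). \tag{19}
$$

For $z$ in a compact subset of the upper half-plane and $|k|\to\infty$,

$$
kI=\big[G(\mathbf n)\ln2|k|-L_s(z)\big]\,nn^T+D+O(|k|^{-1/2}),\qquad
D=\int d\mathbf v\,\frac{G(\mathbf v)vv^T-G(\mathbf n)nn^T}{\tau}. \tag{20}
$$

To see this, first replace $g(\omega,\mathbf v)vv^T$ in Eq. (4) by its value at $\mathbf n$. The $\tau$ integral is then elementary and gives the first term, up to $O(1/|k|)$. By (R), the remainder has norm $O(\sqrt\tau)$. In it we replace $k/(Z-\omega)$ by $1/\tau$, which gives $D$. Since $|Z|/|Z-\omega|\le1+|\omega|/\kappa$,

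$$
\left|\frac k{Z-\omega}-\frac1\tau\right|=\frac{|z-\omega|}{\tau|Z-\omega|}\le\frac{C(1+\omega^2)}{\tau(1+|k|\tau)} .
$$

The error is thus at most $C\int d\tau\,\tau^{-1/2}(1+|k|\tau)^{-1}=O(|k|^{-1/2})$.

Because $nn^T$ has rank one, $\det(q\eta+D+\Lambda nn^T)=\Pi_0(q)+\Lambda\Pi_1(q)$ with real polynomials $\Pi_0,\Pi_1$. Using $n^T\eta n=0$ and $n^T\eta v=\tau$, we find at large $|q|$

$$
\Pi_0=-q^4+O(q^3),\qquad
\Pi_1=\Pi_0\,n^T(q\eta+D)^{-1}n=Jq^2+O(q),\qquad J=\int d\mathbf v\,G\tau>0 .
$$

Fix $0<\kappa<\kappa_L$. Some tail takes both signs, so there are $s$, $\mathbf n$ and $z_0=x_0+i\kappa$ with $L_s(z_0)$ real. For large $\mu$, choose a real $q$ of sign $s$ such that

$$
-\Pi_0(q)/\Pi_1(q)=G(\mathbf n)\ln(2\mu|q|)-L_s(z_0).
$$

The intermediate value theorem gives a solution with $|q|$ within a factor of two of $\sqrt{JG(\mathbf n)\ln\mu}$.

For $k=q\mu$, all entries of $q\eta+kI$ are $O(\ln\mu)$. The error in Eq. (20) therefore changes the determinant by $O(\mu^{-1/2}\ln^3\mu)$, and

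$$
\det(q\eta+kI)/\Pi_1(q)\ \longrightarrow\ L_s(z_0)-L_s(z)
$$

locally uniformly. The limit is not constant, since $L_s'=F$ and $zF\to G>0$ as $z\to i\infty$. Hurwitz's theorem gives exact modes with $z\to z_0$. Thus $\liminf\Gamma\ge\kappa_L$, and $\kappa_L\le\bar\kappa$ by Theorem 1.

*Step 2: no faster modes exist at large $|k|$.* Fix $\kappa>\kappa_L$. We show that the matrix $M$ of Eq. (6) is positive definite for all $\gamma$ once $|k|$ is large.

By dominated convergence, $y^2g_\kappa(y,\mathbf v)\to\kappa G(\mathbf v)/\pi$ as $|y|\to\infty$. By (R), the convergence is uniform in $\mathbf v$, and it is also uniform for $\kappa$ in compact subsets of $(0,\infty)$. Hence there is a $Y$ such that

$$
g_\kappa(y,\mathbf v)\ge c/y^2\quad\text{for }|y|\ge Y. \tag{21}
$$

Suppose that $a^TMa\le0$ along a sequence with $|k|\to\infty$ and real $a\ne0$. We pass to subsequences freely, so $s$ is fixed and all bounded parameters converge. Put $x=\gamma-k$ and write

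$$
\psi=\psi_0+\psi_1\tau+\sqrt{\tau(2-\tau)}\;\boldsymbol\psi_\perp\cdot\mathbf e_\phi,\qquad \mathbf e_\phi=(\cos\phi,\sin\phi).
$$

By Eq. (21), the inequality $a^TMa\le0$ survives if we discard any directions with $|x+k\tau|\ge Y$. If $sx\ge Y$, then $g_\kappa>0$ in all directions, which is impossible. Two cases remain.

(i) *$x$ converges.* Put $y=|k|\tau$, and normalize $a$ so that $(\psi_0,\psi_1/|k|,\boldsymbol\psi_\perp/\sqrt{|k|})$ is a unit vector. Call its limit $(A_0,A_1,\mathbf A)$. For every large $Y'$ we obtain

$$
\int_0^{Y'}dy\,\big[(A_0+A_1y)^2+|\mathbf A|^2y\big]\,g_\kappa(x+sy,\mathbf n)\le0 .
$$

If $A_1$ or $\mathbf A$ is nonzero, Eq. (21) makes the left side tend to $+\infty$ with $Y'$. Otherwise it tends to $T_s>0$. Both are contradictions.

(ii) *$sx\to-\infty$.* Then $\tau_0=-x/k$ lies in $(0,1]$ and $|k|\tau_0\to\infty$. Put $y=k(\tau-\tau_0)$. Normalize $(\psi_0+\psi_1\tau_0,\ \psi_1/k,\ \sqrt{\tau_0(2-\tau_0)}\,\boldsymbol\psi_\perp)$ to unit length, and call its limit $(A_0,A_1,\mathbf A)$. For bounded $y$ we have $\tau/\tau_0\to1$, and the directions converge to a circle $\mathbf v_\phi$, possibly reduced to a point. Hence, for every large $Y'$,

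$$
\int_{-Y'}^{Y'}dy\,\big\langle(A_0+A_1y+\mathbf A\cdot\mathbf e_\phi)^2\,g_\kappa(y,\mathbf v_\phi)\big\rangle_\phi\le0 .
$$

If $A_1\ne0$, the left side tends to $+\infty$. Otherwise it tends to $\langle(A_0+\mathbf A\cdot\mathbf e_\phi)^2G(\mathbf v_\phi)\rangle_\phi>0$. Both are again contradictions.

Thus $M$ is positive definite for $|k|>k_0$. It stays so at larger $\kappa$, since increasing $\kappa$ convolves $M$ in $\gamma$ with a Lorentzian. Equation (6) now gives the second statement of the theorem.

*Step 3: bounded wave vectors.* Take modes with $\mu\to\infty$ whose growth rates converge to some $\kappa_\infty>\kappa_L$. Theorem 1 bounds $\kappa_\infty$ and Step 2 bounds $|k|$. Equations (6) and (21) give $|\gamma|\le|k|+Y$. A subsequence of $(\Omega,\mathbf k)$ therefore converges, and $\det(I+\eta/\mu)=0$ becomes $\det I=0$. Hence $\kappa_\infty\le\kappa_0$.

Conversely, $\det I$ does not vanish identically in $\Omega$, because $\Omega I$ tends to the positive definite matrix $\int d\mathbf v\,Gvv^T$ as $\Omega\to i\infty$. By Hurwitz's theorem, each of its zeros is a limit of modes. Thus $\liminf\Gamma\ge\kappa_0$. ∎

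#### 3. Role of crossings and of flavor dependence

*A flipped tail is sufficient.* The functions $T_s$ are Lorentzian averages of the tails of $g$, and they converge to those tails almost everywhere as $\kappa\to0$. Hence $\kappa_L>0$ exactly when, in some direction, the lepton number above or below some frequency is negative. This always happens if $g(\cdot,\mathbf n)$ has an odd number of sign changes, because one of its two outermost intervals is then negative. So an odd number of crossings along one direction implies instability at all sufficiently large densities. This proves the suggestion of Ref. [18] in that limit, without assuming any angular symmetry.

*A flipped tail is not necessary.* Take the isotropic spectrum

$$
g=\delta(\omega-1)-\tfrac12\delta(\omega-2)+\delta(\omega-3).
$$

All its tails are nonnegative, so $\kappa_L=0$. However, $F(2+y)=(3y^2+1)/[2y(y^2-1)]$, so $I(\Omega,0)$ vanishes at $\Omega=2+i/\sqrt3$. Theorem 2 gives $1/\sqrt3\le\lim\Gamma\le\bar\kappa=2/3$. The properties $\kappa_L=0$ and $\kappa_0>0$ both survive convolution with a narrow positive bump, so they are not artifacts of discrete lines.

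*Flavor dependence never lowers $\kappa_L$.* Compare $g$ with a model that has the same energy spectra but one angular distribution for all species. Its spectrum is $h(\omega)U(\mathbf v)$, with $h=\int d\mathbf v\,g$. The tails of $h$ are the angular integrals of the tails of $g$, so

$$
\kappa_L[g]\ge\kappa_L[h].
$$

If $\kappa_L[h]>0$, then by Eq. (21) and continuity some tail of $h$ vanishes at a finite $x$ when $\kappa=\kappa_L[h]$. Unless the corresponding tail of $g$ vanishes in every direction at once, it is negative in some direction, and the inequality is strict.

For light-cone modes, an enhancement of the kind seen in Ref. [8] is therefore a general property, and it needs no crossing in angle. For example, take monochromatic $\nu_e$ and $\bar\nu_e$ with frequencies $\pm\omega_0$. Let $\alpha<1$ be the largest ratio of $\bar\nu_e$ to $\nu_e$ over all directions. Writing the tails in terms of $\arg(z\mp\omega_0)$ gives

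$$
\kappa_L=\max_{0<\vartheta<\pi}\frac{2\omega_0}{\cot\alpha\vartheta-\cot\vartheta},\qquad
\bar\kappa=\frac{2\omega_0\sqrt\alpha}{1-\alpha}. \tag{22}
$$

In the flavor-blind model, $\alpha$ is replaced by the ratio of the total densities. As $\alpha\to1$, the ratio $\kappa_L/\bar\kappa$ tends to $\max_\vartheta(\sin^2\vartheta)/\vartheta\simeq0.72$. At small asymmetry, these dense gases thus reach at least about 72% of the speed limit.

### C. Case $\mathcal Z$

When $G$ vanishes along a direction with $m\neq0$, Eq. (9) diverges. Instabilities driven by the vacuum term near an angular crossing have been seen numerically [22]. In the analytic theory, rates of order $\sqrt{\omega\mu}$ are associated with a very small *total* lepton number [14,16]. We show that a zero along one direction is enough, up to a logarithm.

At a zero $\mathbf n$ of $G$, the matrix in Eq. (20) becomes

$$
D(\mathbf n)=\int d\mathbf v\,\frac{G\,vv^T}{1-\mathbf n\cdot\mathbf v}. \tag{23}
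$$

It is positive definite, because $v^Ta$ cannot vanish on an open set of directions unless $a=0$. Let $\mathcal Q(\mathbf n)$ be the set of poles of the rational function $q\mapsto n^T(q\eta+D)^{-1}n$. We show below that these poles are real and that both signs occur.

**Theorem 3.** *Assume (R), $G\ge0$ and $G\not\equiv0$, and let $\mu\to\infty$.*

*(a) One always has $\Gamma\le C\sqrt\mu$.*

*(b) Suppose that $m(\mathbf n)\ne0$ and $\int d\mathbf v\,G/(1-\mathbf n\cdot\mathbf v)^2<\infty$ for some $\mathbf n$. The integral is finite, for example, if $G$ vanishes near $\mathbf n$. Then $\Gamma\ge c\sqrt\mu$.*

*(c) Suppose that $G$ is of class $C^3$ and has zeros $\mathbf n_i$, all with nondegenerate Hessian. With $\Delta$ the Laplacian on the unit sphere,*

$$
\lim_{\mu\to\infty}\frac{\Gamma^2\ln\mu}{\mu}=\max_i\ \max_{q\in\mathcal Q(\mathbf n_i)}\ \frac{-4\,q\,m(\mathbf n_i)}{\Delta G(\mathbf n_i)} . \tag{24}
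$$

*The right side is positive in both hierarchies, unless every $m(\mathbf n_i)$ vanishes.*

We give the proof in three parts.

#### 1. General upper bound

From $1/(Z-\omega)=1/Z+\omega/Z^2+\omega^2/[Z^2(Z-\omega)]$ we obtain

$$
F=\frac GZ+\frac m{Z^2}+O\Big(\frac1{\kappa|Z|^2}\Big),\qquad
\int\frac{d\mathbf v}{|Z|^2}\le\frac\pi{|k|\kappa}. \tag{25}
$$

Take a mode with $\kappa\ge1$ and $|a|=1$, and let $X=\int d\mathbf v\,G|\psi|^2/|Z|^2$. Equations (6) and (25) give $\kappa X\le C\int d\mathbf v\,|Z|^{-2}$. On the other hand, $X\ge c/(|\Omega|+|k|)^2$.

If $|\Omega|>2|k|$, these two inequalities imply $\kappa\le C$. Otherwise they give $c/k^2\le X\le C/(|k|\kappa^2)$. In that case Eq. (3) and the Cauchy–Schwarz inequality give

$$
\frac1\mu=|Ia|\le C\sqrt X+\frac C{|k|\kappa}\le\frac C{\kappa\sqrt{|k|}} .
$$

Every mode with sufficiently large $\kappa$ therefore satisfies

$$
c\le k^2X\le C|k|/\kappa^2,\qquad |k|\kappa^2\le C\mu^2 . \tag{26}
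$$

The first relation gives $\kappa^2\le C|k|$. With the second, this gives $\kappa^4\le C\mu^2$, which proves (a).

#### 2. Construction of the unstable modes

Put $w=z/k$. Uniformly for $1\le\kappa\le2|k|$,

$$
kI=\int d\mathbf v\,\frac{G\,vv^T}{w+\tau}+\frac{m(\mathbf n)}z\,nn^T+O\big(\kappa^{-2}+|k\kappa|^{-1/2}\big). \tag{27}
$$

The error $\kappa^{-2}$ comes from Eq. (25). For the term in $m$, let $\varphi(\tau)=\langle m\,vv^T\rangle_\phi$ and integrate by parts:

$$
\int_0^2d\tau\,\frac{k\varphi}{Z^2}=\frac{\varphi(0)}z-\frac{\varphi(2)}{z+2k}+\int_0^2d\tau\,\frac{\varphi'}Z .
$$

Our sign convention gives $|z+2k|\ge|k|$, and (R) gives $|\varphi'|\le C/\sqrt{\tau(2-\tau)}$. By the rearrangement inequality, the last integral is at most $C\int_{\mathbb R}d\tau\,|\tau|^{-1/2}(\kappa^2+k^2\tau^2)^{-1/2}=O(|k\kappa|^{-1/2})$. This proves Eq. (27).

Equation (27) says that the mass splitting acts like a narrow beam along $\mathbf n$ with lepton number $m(\mathbf n)/k$. For one sign of $k$, this beam is opposite to $G$ and produces an effective crossing.

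Let $G(\mathbf n)=0$ and $m=m(\mathbf n)\ne0$. Since $D$ is positive definite, there are a real basis $e_j$ and real numbers $q_j\ne0$ with

$$
e_i^T(q\eta+D)e_j=(1-q/q_j)\,\delta_{ij}. \tag{28}
$$

Put $b_j=n^Te_j$, so that $\mathcal Q(\mathbf n)=\{q_j:b_j\ne0\}$. Since $0=n^T\eta^{-1}n=-\sum_jq_jb_j^2$, this set contains both signs.

Choose any $q_*\in\mathcal Q(\mathbf n)$ with $q_*m<0$. A hat will denote restriction, in this basis, to the $d$ indices with $q_j=q_*$. We use the identity

$$
\int d\mathbf v\,\frac{G\,vv^T}{w+\tau}=D-w\int d\mathbf v\,\frac{G\,vv^T}{\tau(w+\tau)} . \tag{29}
$$

Below, $z$ is a positive multiple of a variable $\zeta$ that ranges over a compact subset of the upper half-plane. Hence $|w+\tau|\ge c(|w|+\tau)$.

*Flat zeros.* Under the hypothesis of (b), the last integral in Eq. (29) tends to the positive definite matrix $D_2=\int d\mathbf v\,Gvv^T/\tau^2$ as $w\to0$. Set $k=q_*\mu$ and $z=\sqrt\mu\,\zeta$. Then

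$$
q_*\eta+kI=q_*\eta+D+\mu^{-1/2}\Big[\frac m\zeta\,nn^T-\frac\zeta{q_*}D_2+o(1)\Big].
$$

The determinant, multiplied by $\mu^{d/2}$, converges to a nonzero multiple of $\det(m\hat b\hat b^T/\zeta-\zeta\hat D_2/q_*)$. This function vanishes at

$$
\zeta^2=q_*m\,\hat b^T\hat D_2^{-1}\hat b<0 .
$$

Hurwitz's theorem proves (b).

*Quadratic zeros.* Under the hypothesis of (c), $\langle Gvv^T\rangle_\phi=\frac12\Delta G(\mathbf n)\,\tau\,nn^T+O(\tau^{3/2})$. The last integral in Eq. (29) is then $\frac12\Delta G(\mathbf n)\ln(1/|w|)\,nn^T+O(1)$. For a small fixed real $\delta\ne0$, set

$$
\rho=\Big(\frac{-4q_*m\,\mu}{\Delta G(\mathbf n)\ln\mu}\Big)^{1/2},\qquad z=\rho\zeta,\qquad q=q_*(1-\delta m/\rho).
$$

Then $\ln(1/|w|)=(\frac12+o(1))\ln\mu$ and $|w|=o(1/\rho)$. In the basis of Eq. (28), the matrix $q\eta+kI$ is

$$
\mathrm{diag}(1-q/q_j)+\frac m\rho\big[(\zeta+\zeta^{-1})\,bb^T+o(1)\big].
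$$

Its determinant, multiplied by $(\rho/m)^d$, converges to a nonzero multiple of $\delta^{d-1}[\delta+|\hat b|^2(\zeta+\zeta^{-1})]$. This function has a zero that tends to $i$ as $\delta\to0$. By Hurwitz's theorem, $\liminf\Gamma/\rho\ge1$. This is the lower bound in Eq. (24).

#### 3. Optimality of the coefficient

Take any sequence of modes with $\mu\to\infty$, $|a|=1$, and $\kappa^2\ln\mu/\mu$ bounded away from zero. The direction $\mathbf n$ of the wave vector is now arbitrary, and constants may depend on the sequence. Equation (26) gives

$$
\kappa=\mu^{1/2+o(1)},\qquad |k|=\mu^{1+o(1)},\qquad |k|/\kappa^2\le C\ln^2\mu .
$$

Insert Eq. (27) into $\mathrm{Im}\,(a^\dagger kIa)=0$ and multiply by $k/\kappa$. The error becomes $O(\mu^{-1/4+o(1)})$, whereas $k^2X\ge c$. Hence

$$
c\le k^2X=\int d\mathbf v\,\frac{G|\psi|^2}{|w+\tau|^2}=(1+o(1))\,\frac{-k\,m(\mathbf n)\,|\psi(\mathbf n)|^2}{|z|^2}. \tag{30}
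$$

It follows that $\kappa^2\le|z|^2\le C|k|$, so $|w|=\mu^{-1/2+o(1)}$. It also follows that $|\psi(\mathbf n)|\ge c/\ln\mu$.

On the cap $\tau\le\tau_1=e^{-\sqrt{\ln\mu}}$ we therefore have $|\psi|^2=(1+o(1))|\psi(\mathbf n)|^2$. Restrict the integral in Eq. (30) to this cap, and use $|w+\tau|\le|w|+\tau$ together with

$$
\langle G\rangle_\phi=G(\mathbf n)+\tfrac12\Delta G(\mathbf n)\,\tau+O(\tau^{3/2}).
$$

Since $\ln(\tau_1/|w|)=(\frac12+o(1))\ln\mu$, we obtain

$$
(1+o(1))\frac{G(\mathbf n)}{|w|}+\Big(\frac{\Delta G(\mathbf n)}4+o(1)\Big)\ln\mu\le(1+o(1))\frac{-k\,m(\mathbf n)}{\kappa^2}. \tag{31}
$$

The right side is $O(\ln^2\mu)$, so $G(\mathbf n)\le\mu^{-1/2+o(1)}$. By nondegeneracy, along a subsequence $|\mathbf n-\mathbf n_i|\le\mu^{-1/4+o(1)}$ for one of the zeros $\mathbf n_i$. Dropping the first term of Eq. (31) then gives

$$
\frac{\kappa^2\ln\mu}\mu\le(1+o(1))\,\frac{-4\,q\,m(\mathbf n)}{\Delta G(\mathbf n_i)} . \tag{32}
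$$

It remains to show that $q$ approaches $\mathcal Q(\mathbf n_i)$. Let $\tilde\tau=1-\mathbf n_i\cdot\mathbf v$, so that $G\le C\tilde\tau$. The region $\tilde\tau\le\mu^{-1/8}$ contributes $O(\mu^{-1/8}\ln\mu)$ both to the integral in Eq. (27) and to $D(\mathbf n_i)$. Outside it, $(w+\tau)/\tilde\tau=1+O(\mu^{-1/8+o(1)})$. Therefore

$$
kI=D(\mathbf n_i)+O(\mu^{-1/9}).
$$

Expand $a=\sum_ja_je_j$ in the basis of Eq. (28) at $\mathbf n_i$. Equation (3) gives $(1-q/q_j)a_j=O(\mu^{-1/9})$ for each $j$. But $|\sum_ja_jb_j|=|\psi(\mathbf n_i)|\ge c/\ln\mu$, so some $j$ with $b_j\ne0$ has $|a_j|\ge c/\ln\mu$. Along a subsequence, $q\to q_j\in\mathcal Q(\mathbf n_i)$. Equation (32) now gives the upper bound in Eq. (24). ∎

#### 4. Inverted and normal mass hierarchy

As an example, take $G=G_1(1-\cos\theta)$ with $G_1>0$. The total lepton number need not be small. At the zero $\theta=0$,

$$
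\Delta G=2G_1,\qquad D=2G_1\,\mathrm{diag}\big(1,\tfrac13,\tfrac13,\tfrac13\big),\qquad \mathcal Q=\big\{-2G_1,\ \tfrac23G_1\big\}.
$$

If $\nu_e$ and $\bar\nu_e$ dominate over the heavy flavors along this direction, then $m>0$ in IH and $m<0$ in NH. Equation (24) becomes

$$
\Gamma_{\rm IH}\simeq\sqrt{\frac{4\,m\,\mu}{\ln\mu}},\qquad
\Gamma_{\rm NH}\simeq\sqrt{\frac{4\,|m|\,\mu}{3\ln\mu}} . \tag{33}
$$

The leading term does not depend on $G_1$. For $\mu/\omega\sim10^5$, the factor $[(\mu/\omega)/\ln(\mu/\omega)]^{1/2}$ is about $10^2$. The approach to this limit is logarithmic, so at finite density Eq. (33) gives only the leading behavior.

## IV. CONCLUSIONS

We have studied the flavor evolution of dense neutrinos whose lepton number does not change sign with direction. This class contains the emission models of Mirizzi and Serpico [8]. When the asymmetry is positive on every ray, conversions obey the speed limit of Eq. (10). It holds nonlinearly, at every density and for every matter profile.

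At large density, and for $m\ne0$ at the zeros of $G$, the maximal growth rate behaves as follows.

| Angular lepton number $G$ | Growth rate $\Gamma$ as $\mu\to\infty$ | Source |
|---|---|---|
| Positive everywhere | Tends to $\max(\kappa_L,\kappa_0)\le\bar\kappa$ | Theorems 1 and 2 |
| Isolated quadratic zeros | $\propto(\mu/\ln\mu)^{1/2}$, with the coefficient in Eq. (24) | Theorem 3(c) |
| Zero over a range of directions | Of order $\mu^{1/2}$ | Theorem 3(a,b) |
| Takes both signs | Of order $\mu$ | Ref. [10] |

The two middle rows matter for SN modeling. A distribution passes through the second when a crossing first forms. Fast conversions tend to leave coarse-grained distributions with the shape of the third [23]. Flavor-diagonal states of either kind pass the usual crossing test for stability, yet at high density they have modes that grow much faster than the vacuum frequency.

Our results assume two flavors and neglect collisions. Theorems 2 and 3 concern homogeneous backgrounds and all wave vectors, so they do not predict the onset radii of a stationary emission model. For those radii we have only the lower bound in Eq. (16). The rate $\kappa_0$ is defined by a density-independent equation rather than by a closed formula, and in Theorem 3(b) we have determined the exponent but not the optimal coefficient. The final flavor composition after saturation lies outside this analysis.
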